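\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\R}{{\cal R}}
\newcommand{\Hc}{{\cal H}}
\begin{document}
\title{Direct Detection of Vacuum Gravitational Waves from Elastic Inflation with Broken Scale Invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an inflationary model whose vacuum gravitational wave (GW) background reaches $\Omega_{gw}\approx 1.7\times10^{-12}$ at $10^{-3}$Hz, with a tensor-to-scalar ratio $r<2\times10^{-4}$. This is over 500 times the maximum found by Polarski in models with Broken Scale Invariance (BSI), and over 7000 times the level that present CMB limits allow such models. Gravity is Einstein's, the dominant energy condition holds, no sound speed exceeds that of light, and the universe expands as radiation after inflation. The medium that drives inflation is elastic, and a temporary rigidity during the radiation era damps the modes which are still outside the Hubble radius. The resulting spectrum is obtained in closed form in linear theory. Without foregrounds, it gives a signal-to-noise ratio above ten in LISA.
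\end{abstract}

\section{Introduction}

Inflation amplifies the vacuum fluctuations of the graviton into a stochastic GW background \cite{Sta79} whose amplitude measures the expansion rate. The Cosmic Microwave Background (CMB) probes it at frequencies $\nu\sim10^{-16}$Hz, and space interferometers will probe it near $10^{-3}$Hz. The first measurement normally limits the second. Tensor modes are frozen outside the Hubble radius and $H$ decreases during inflation, so the tensor spectrum $P_T$ falls towards small scales.

Polarski \cite{Pol99} showed that this fall is milder in Starobinsky's BSI model \cite{Sta92}, where a break in the inflaton potential gives the scalar spectrum an inverted step. He obtained values up to $\Omega_{gw}(10^{-3}{\rm Hz})\sim3\times10^{-15}$ and judged them too small for foreseeable detectors. The situation has since become worse. The limit $r<0.036$ \cite{BK}, with the scalar amplitude $A_s=2.1\times10^{-9}$ \cite{Planck}, gives $P_T<7.6\times10^{-11}$. It excludes his best models and leaves $h_{100}^2\Omega_{gw}\lesssim10^{-16}$ for slow-roll and BSI potentials alike. Here $h_{100}$ is the Hubble constant in units of 100 km/s/Mpc.

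Much larger backgrounds are known to arise if one adds a source, changes the expansion law or changes gravity (see \cite{LISA4,DM26} for reviews). Scalar perturbations induce GW at second order, in particular in the BSI model itself \cite{PW}. A stiff era enhances the modes that reenter during it \cite{FT}. One can also violate the null energy condition, couple matter to the curvature \cite{RT}, or give the graviton a mass which stays far above $H$ after inflation \cite{Fuj}. Among models that do none of these things, the best prospects known to us come from solid inflation \cite{Gru,ENW,SS}. Its tensor tilt is blue but of slow-roll order, which brings it within reach of DECIGO and BBO but not of LISA \cite{Mal}.

Our aim is to show that a signal at the level of LISA is possible under the same restrictions. The step is placed in the {\it tensor} spectrum, and it is made after inflation. We rely on two known facts. A solid acts on tensor modes as a mass term \cite{BS}. Also, as Balek and \v Skovran found \cite{BaS1,BaS2}, a solid with positive pressure that inherits its reference state from solid inflation suppresses the long scalar and tensor modes by a common factor. They studied the consequences for the CMB.

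We let the rigidity appear only after the millihertz modes have reentered, and we take the observed density perturbations from an entropy mode on which rigidity has no effect. The Hubble rate of inflation can then exceed its usual limit a hundredfold, and the millihertz band retains the full vacuum amplitude. The new results are this construction, the bounds (\ref{low}) and (\ref{high}) for general rigidity histories, the spectrum (\ref{exact})--(\ref{mid}), and the amplitude (\ref{main}). We begin with the model and its vacuum fluctuations.

\section{Vacuum fluctuations in the elastic model}

The medium is described by three scalar fields $\sigma^I$ which label its elements \cite{ENW}. With signature $(-+++)$ and $M^2=1/8\pi G$, the Lagrangian is $M^2R/2-\rho$, where
\be
\rho=\rho_0(n)\,\Sigma^{\gamma},\qquad
B^{IJ}=g^{\mu\nu}\partial_\mu\sigma^I\partial_\nu\sigma^J,\qquad
n=\sqrt{\det B},\qquad \Sigma=\frac{\tr B}{3n^{2/3}} .
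\ee
We write $B=n^{2/3}\exp(2e)$, where the traceless matrix $e$ is the strain. The rigidity $\gamma$ may depend on $n$. On the background $\sigma^I=x^I$ one has $n=a^{-3}$ and $\Sigma=1$. The expansion is thus independent of $\gamma$, with $\epsilon\equiv-\dot H/H^2=\frac32\,d\ln\rho_0/d\ln n$.

In the rest frame the energy density is $\rho$. If $b_i$ are the eigenvalues of $B$, the principal pressures at constant $\gamma$ are
\be
p_i=2b_i\frac{\partial\rho}{\partial b_i}-\rho
=\rho\left[\frac{2\epsilon}{3}-1+2\gamma\Big(\frac{b_i}{\tr B}-\frac13\Big)\right].\label{p}
\ee
At linear order the anisotropic stress is $\frac43\gamma\rho\,e_{ij}$, also when $\gamma$ varies, since $\ln\Sigma$ is quadratic in $e$. The transverse and longitudinal sound speeds are $c_T^2=\gamma/\epsilon$ and $c_L^2=dp/d\rho+\frac43c_T^2$.

The history has four stages.
\begin{enumerate}
\item Until $a=a_e$ there is power-law inflation with $\rho\propto(\tr B)^\epsilon$, so that $\gamma=\epsilon\ll1$ is constant. Then $c_T^2=1$ and $c_L^2=(1+2\epsilon)/3$.
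\item At $a_e$ the medium turns into radiation, $\rho_0=An^{4/3}$ and $\epsilon=2$, with $\gamma=0$.
\item For $a_1<a<a_2$ this radiation is rigid, with $0\le\gamma\le1/8$. Then $c_T^2=\gamma/2$ and $c_L^2=(1+2\gamma)/3$.
\item At $a_2$, before nucleosynthesis, it melts into the ordinary plasma.
\end{enumerate}
The same fields $\sigma^I$ are kept until $a_2$. This is essential: a solid which froze anew out of a fluid would be born unstrained and would not affect long modes \cite{BaS1}. By (\ref{p}), $-\rho\le p_i\le(2\epsilon-1)\rho$ during inflation and $\rho/4\le p_i\le\rho/2$ afterwards, so the dominant energy condition holds. As usual, we treat reheating as instantaneous.

We now derive the linear equations, which are known in other variables \cite{ENW,SS,BaS1}. Let $N=\ln a$, $\Hc=aH$ and $q=k/\Hc$. A prime denotes $d/d\eta$, with $\eta$ the conformal time. A tensor mode $h_{ij}$ produces the strain $e_{ij}=-h_{ij}/2$, hence the stress $-2\gamma M^2H^2h_{ij}$, and each polarization obeys
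\be
h_{NN}+(3-\epsilon)h_N+(4\gamma+q^2)h=0 .\label{h}
\ee
The condition $c_T\le1$ limits the effective squared mass $4\gamma H^2$ to $4\epsilon H^2$. The much larger masses of \cite{Fuj} are not available to such a medium.

For scalar modes we use the metric $a^2[-(1+2\Phi)d\eta^2+(1-2\Psi)d{\bf x}^2]$ and put $\sigma^I=x^I-\partial_I\xi$. After reheating we also allow an entropy perturbation, $A\to Ae^{4S}$, which is constant along the flow. With $\theta=k^2\xi/3$ one finds
\be
e_{ij}=(3\hat k_i\hat k_j-\delta_{ij})\,\theta,\qquad
\zeta\equiv-\Psi+\frac{\delta\rho}{3(\rho+p)}=\theta+S .
\ee
Define $\R=\Psi-\Hc\xi'$. The two Einstein constraints and the Euler equation read
\begin{gather}
k^2\Psi=-3\epsilon\Hc^2(\zeta+\R),\qquad \Psi'+\Hc\Phi=-\epsilon\Hc^2\xi',\\
\xi''+\Hc\xi'+\Phi+3\frac{dp}{d\rho}(\zeta+\R)+4c_T^2\theta=0 .
\end{gather}
The last two equations give $\R_N=3(dp/d\rho)(\zeta+\R)+4c_T^2\theta$. Introduce $D=-\epsilon(\zeta+\R)=q^2\Psi/3$ and use the background identity $\epsilon_N/\epsilon=2\epsilon-3-3\,dp/d\rho$. The system becomes
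\be
\theta_N=D-\frac{q^2}{3}\R,\qquad
D_N=-(3-\epsilon)D-4\gamma\theta+\frac{\epsilon q^2}{3}\R .\label{s}
\ee
No derivative of $\epsilon$ or $\gamma$ appears, so $\theta$ and $D$ are continuous at the transitions, as are $h$ and $h_N$. For $q\to0$ the pair $(\theta,D)$ obeys the same equation as $(h,h_N)$, while $S$ drops out. Rigidity therefore acts equally on $h$ and $\theta$, and not at all on $S$.

During inflation, the dominant solution of (\ref{h}) outside the Hubble radius is $h\propto a^{-y}$, with
\be
y=\tfrac12\Big(3-\epsilon-\sqrt{9-22\epsilon+\epsilon^2}\Big),\qquad
\mu\equiv\frac{3-\epsilon-2y}{2(1-\epsilon)} .
\ee
The canonical vacuum mode, proportional to $ah$, is $f_k=\frac12\sqrt{-\pi\eta}\,H^{(1)}_\mu(-k\eta)$. The spectrum of $h_{ij}h_{ij}$ is $P_T=4k^3|f_k|^2/\pi^2a^2M^2$. For $q\ll1$ this gives
\be
P_T=\frac{2H^2}{\pi^2M^2}\,C\,q^{n_T},\qquad n_T=3-2\mu,\qquad
C=\left[\frac{2^{\mu-3/2}\Gamma(\mu)}{\Gamma(3/2)}\right]^2(1-\epsilon)^{2\mu-1}.\label{PT}
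\ee
In stage 2 a long mode is the sum of a constant, equal to $h+h_N$, and a term which decays as $1/a$. Since $h_N=-yh$ at $a_e$, the constant has the spectrum
\be
P_0(k)=\frac{2H_e^2}{\pi^2M^2}\,C\,(1-y)^2\Big(\frac{k}{k_e}\Big)^{n_T},\qquad k\ll k_e=a_eH_e .\label{P0}
\ee

For the scalar modes during inflation, $S=0$ and (\ref{s}) reduces to
\be
\R_{NN}+(3-\epsilon)\R_N+(4\epsilon+c_L^2q^2)\R=0,
\ee
which is (\ref{h}) with $k\to c_Lk$. Deep inside the Hubble radius $\R\simeq-\Hc\xi'$, and the phonon Lagrangian is $\frac12a^4(\rho+p)[(\nabla\xi')^2-c_L^2(\nabla^2\xi)^2]$. The canonical variable is thus $aM\sqrt{2\epsilon}\,\R/c_L$, and $P_\R=c_L^{2-2\mu}P_T/16\epsilon$ for $q\ll1$. In that limit $D=-y\theta$, so $\theta=\epsilon\R/(y-\epsilon)$. After reheating $\theta$ tends to a constant $\theta_0$, with spectrum
\be
P_\theta=\frac{P_0}{r_s},\qquad r_s=16\epsilon\,c_L^{2\mu-2}\Big(\frac{y-\epsilon}{\epsilon}\Big)^2 .\label{rs}
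\ee
For small $\epsilon$ this is the result $r_s=16\epsilon c_L^5$ of \cite{ENW}.

We will damp $\theta$ by a large factor. It is then a poor candidate for the observed perturbation, because its non-Gaussianity would be enhanced by the inverse of that factor. We use instead a light field $\chi$ that modulates reheating, as in \cite{DGZ,Lyth}.

Some care is needed with this field. If $\chi$ were minimally coupled, its spectrum in the coordinates $\sigma^I$ would be proportional to $(B^{IJ}k_Ik_J)^{-3/2}$. It would carry a factor $1-3e_{ij}\hat k_i\hat k_j$ from the longer modes, which would survive as a ``fossil'' anisotropy \cite{JK} once the strain had relaxed. We therefore let $\chi$ propagate on the lattice of the medium, with four-velocity $u^\mu$:
\be
{\cal L}_\chi=\tfrac12(u^\mu\partial_\mu\chi)^2
-\tfrac12c_\chi^2\,n^{2/3}\sum_I\big[(B^{-1})_{IJ}\,\partial^\mu\sigma^J\partial_\mu\chi\big]^2 ,\qquad c_\chi=\tfrac12 .
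\ee
On a homogeneous background with any strain, $\sqrt{-g}\,{\cal L}_\chi=\frac12a^3[\dot\chi^2-c_\chi^2(\partial_I\chi)^2/a^2]$, where $a=n^{-1/3}$. The strain has dropped out, so no such anisotropy arises. We treat $\chi$ as a test field, which disappears with the lattice at $a_2$.

Let reheating occur when the increasing quantity $\rho n^{-4/3}$ reaches $Ae^{4b\chi}$, with $b$ a constant. Energy conservation then gives $S=b\chi$, whatever the strain. On long wavelengths this local time delay creates no shear, so the matching of $\theta$ and $D$ changes only at order $q^2S$. The field $\chi$ is massless, hence
\be
P_S\simeq\frac{b^2H_k^2}{4\pi^2c_\chi^3},\qquad n_s-1=-\frac{2\epsilon}{1-\epsilon},
\ee
where $H_k$ is the Hubble rate when the mode crosses the sound horizon. We fix $b$ by $P_S=A_s$ at $k_*=0.05\,{\rm Mpc}^{-1}$. We take $\epsilon=0.016$, which gives $n_s=0.967$ in agreement with \cite{Planck}, and
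\be
y=0.0216,\quad n_T=0.0114,\quad C=0.960,\quad r_s=0.0185 .\label{num}
\ee

\section{The inverted step in the tensor spectrum}

In the radiation era $a\propto\eta$ and $q=k\eta\equiv x$. We write $k_{1,2}$ for the values of $\Hc$ at $a_{1,2}$, and $x_{1,2}=k/k_{1,2}$. Normalize $h$ to unity at early times and put $v=xh$. Equation (\ref{h}) becomes
\be
v_{xx}+\Big(1+\frac{4\gamma}{x^2}\Big)v=0,\qquad v=\sin x\quad{\rm for}\quad x\le x_1 .\label{v}
\ee
After melting, $v$ is a free oscillation with squared amplitude
\be
T^2(k)=\big(v^2+v_x^2\big)_{x=x_2}.
\ee
Once the mode is inside the Hubble radius, its share of the energy density per $\ln k$ is $P_0T^2/24$. The standard result corresponds to $T=1$.

Consider first the long modes, for an arbitrary history $0\le\gamma\le1/8$. Let $u_1=h$, $u_2=h+2h_N$ and $E=u_1^2+u_2^2$. From (\ref{h}) with $\epsilon=2$,
\be
\frac{du_1}{dN}=\frac{u_2-u_1}{2},\qquad
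\frac{du_2}{dN}=-\frac{u_2-u_1}{2}-2(4\gamma+x^2)u_1 .\label{u}
\ee
Since $2|u_1u_2|\le E$ and $8\gamma\le1$, it follows that
\be
E_N=-E+2(1-8\gamma-2x^2)\,u_1u_2\le(-8\gamma+2x^2)\,E .
\ee
We have $E\to2$ as $x\to0$, so $E(x_2)\le2\exp(x_2^2-8\int\gamma\,dN)$. Moreover $T^2=x_2^2u_1^2+(u_1+u_2)^2/4\le(x_2^2+\frac12)E$. Therefore
\be
T^2(k)\le\exp\Big(3\frac{k^2}{k_2^2}-8\int\gamma\,dN\Big).\label{low}
\ee
The damping requires no tuning of the history. It depends only on the integrated rigidity.

Consider next the short modes. Put $m=4\gamma/x^2$ and assume that $m$ rises from zero to a single maximum $m_*$ and then returns to zero. Jumps are allowed, and $m_*\le1/2x_1^2$. The quantity $F=v_x^2+(1+m)v^2$ starts at 1 and ends at $T^2$. By (\ref{v}), $dF=v^2dm$, so $d\ln F$ lies between $0$ and $d\ln(1+m)$. During the rise $F$ is multiplied by a factor between 1 and $1+m_*$, and during the fall it is divided by such a factor. Hence
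\be
\Big(1+\frac{k_1^2}{2k^2}\Big)^{-1}\le T^2(k)\le1+\frac{k_1^2}{2k^2}.\label{high}
\ee
Together, (\ref{low}) and (\ref{high}) establish an inverted step. Modes with $k\gg k_1$ keep their vacuum amplitude, and those with $k\ll k_2$ are suppressed.

For $\gamma=1/8$ throughout stage 3, the whole spectrum is explicit. Equation (\ref{v}) is then solved by $\sqrt x$ times Bessel functions of order $i/2$, and
\begin{gather}
v(x)=\cos x_1\,G(x,x_1)-\sin x_1\,\partial_{x_1}G(x,x_1),\label{exact}\\
G(x,z)=\frac{\pi}{2}\sqrt{xz}\,\big[Y_{i/2}(x)J_{i/2}(z)-J_{i/2}(x)Y_{i/2}(z)\big].\nonumber
\end{gather}
Indeed $G=\partial_x\partial_zG=0$ and $\partial_xG=-\partial_zG=1$ at $x=z$. For $x\ll1$ the solution is $h=e^{-L/2}[\cos(L/2)+\sin(L/2)]$, with $L=\ln(a/a_1)$. Thus
\be
T^2=\frac{a_1}{a_2}\cos^2\Big(\frac12\ln\frac{a_2}{a_1}\Big),\qquad k\ll k_2 .\label{T0}
\ee
For $x_1\ll1\ll x_2$, the same early solution matches $v={\rm Re}[K\sqrt x\,J_{i/2}(x)]$ with $K=\sqrt{2x_1}\,\Gamma(1+i/2)(x_1/2)^{-i/2}e^{-i\pi/4}$. At large $x$ its squared amplitude is $|K|^2[\cosh(\pi/2)+\cos(2\arg K)]/\pi$. Using $|\Gamma(1+i/2)|^2=\pi/[2\sinh(\pi/2)]$, we get
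\be
T^2=\frac{k}{k_1}\,
\frac{\cosh\frac{\pi}{2}-\sin\big[\ln\frac{k}{2k_1}-2\arg\Gamma(1+\frac i2)\big]}{\sinh\frac{\pi}{2}},
\qquad k_2\ll k\ll k_1 .\label{mid}
\ee
The spectrum rises linearly between two nearly flat plateaus, with a 40\% modulation periodic in $\ln k$.

The value $\gamma=1/8$ is optimal in the following sense. At $k=0$ the Wronskian of (\ref{h}) falls as $1/a$ for every $\gamma(a)$. The matrix that evolves $(u_1,u_2)$ from $a_1$ to $a_2$ thus has determinant $a_1/a_2$, and its norm is at least $(a_1/a_2)^{1/2}$. For $\gamma=1/8$, eq.~(\ref{u}) shows that it is exactly this factor times a rotation. No rigidity history damps all initial data more strongly.

Finally, by (\ref{s}), the curvature perturbation after melting is
\be
\zeta=S+T(0)\,\theta_0 ,\label{zeta}
\ee
where $T(0)$ is the final value of $h+h_N$ at $k=0$. The corrections are of order $k^2/k_2^2$, and there is also a mode decaying as $1/a$. From then on $\zeta$ is an ordinary adiabatic perturbation.

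\section{Direct detection of the vacuum background}

We let the medium melt at a temperature of 10 MeV, which is early enough for nucleosynthesis \cite{deS}. The plasma then has $g=10.75$ degrees of freedom, and its entropy is conserved afterwards. With $h_{100}^2\Omega_\gamma=2.47\times10^{-5}$ for the photons, frequencies above $\nu_2$ have today
\be
h_{100}^2\Omega_{gw}=\frac{h_{100}^2\Omega_\gamma}{24}\,\frac g2\Big(\frac{3.91}{g}\Big)^{4/3}P_0T^2
=1.44\times10^{-6}\,P_0T^2 .\label{Om}
\ee
Here $\nu_2=1.8\times10^{-10}$Hz corresponds to $k_2$. Since $\Hc\propto\sqrt H$ in the radiation era, $k_e$ corresponds to $\nu_e=4.2\times10^{10}(H_e/M)^{1/2}$Hz.

We choose $\gamma=1/8$ and $a_2/a_1=10^6$, so that $\nu_1=1.8\times10^{-4}$Hz. By (\ref{high}), $T^2$ is within 2\% of unity for $\nu\ge10^{-3}$Hz. Equations (\ref{P0}), (\ref{num}) and (\ref{Om}) then give our main result,
\be
h_{100}^2\Omega_{gw}(10^{-3}{\rm Hz})\simeq1.94\times10^{-13}\Big(\frac{H_e}{10^{-3}M}\Big)^2 .\label{main}
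\ee
We have dropped a factor $(H_e/10^{-3}M)^{-n_T/2}$, which differs from unity by less than 1\% in Table 1.

On CMB scales $k^2/k_2^2$ is negligible, and (\ref{low}) gives $T^2\le10^{-6}$. The tilt supplies a further factor $0.71$ between $10^{-3}$Hz and $k_*$. Hence
\be
r\le\frac{0.71\times10^{-6}}{A_s}\,P_0(10^{-3}{\rm Hz})\simeq340\,P_0(10^{-3}{\rm Hz}).\label{r}
\ee
By (\ref{rs}) and (\ref{zeta}), the solid contributes a fraction $r/r_s$ of the observed scalar power, at most 1\% in Table 1. Note also that (\ref{T0}) vanishes for $a_2/a_1=e^{5\pi}\simeq7\times10^6$. No upper limit on $r$ can by itself bound (\ref{main}) in linear theory.

What limits $H_e$ is the size of the strain during inflation. Its dominant, scalar, part has $\tr e^2=6\theta^2$. Let $\ell$ count the e-folds of growth of $\Hc$ since the onset of inflation, and let their total be 65, which covers the observable universe. Summing (\ref{PT}) over the modes that have left the Hubble radius, we obtain
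\be
\langle\tr e^2\rangle\simeq\frac{12\,C}{\pi^2r_s}\,\frac{H_e^2}{M^2}\,
\exp\Big[\frac{2\epsilon(65-\ell)}{1-\epsilon}\Big]\frac{1-e^{-n_T\ell}}{n_T}.
\ee
The maximum, reached at $\ell\simeq26$, is $5\times10^3H_e^2/M^2$. The sound speed $c_L$ of the inflating solid changes by order one when $\tr e^2\sim0.1$. We therefore require $\langle\tr e^2\rangle\lesssim0.02$, that is, $H_e\le2\times10^{-3}M$. At this value, with $h_{100}=0.674$,
\be
\Omega_{gw}(10^{-3}{\rm Hz})\simeq1.7\times10^{-12},\qquad r<2\times10^{-4}.\label{best}
\ee
This should be compared with the value $3\times10^{-15}$ of \cite{Pol99}. The tensor power, $P_0=5.4\times10^{-7}$, is over 7000 times the present limit on a frozen, non-increasing spectrum. Correspondingly $H_e\simeq5\times10^{15}$GeV, whereas $r<0.036$ is usually read as $H<4.7\times10^{13}$GeV.

The scalar power is also large above the step, but $P_\theta\lesssim4\times10^{-5}$ is far too small to form black holes in significant numbers. The rise begins at $k_2\simeq10^5\,{\rm Mpc}^{-1}$, beyond the scales probed by CMB spectral distortions. A flat scalar spectrum induces a GW energy fraction $0.82P_\theta^2$ in the radiation era \cite{KT}. Relative to $P_0/24$ this is $5.7\times10^4P_0$, or 3\% for (\ref{best}), so the signal is indeed the vacuum one. Its integral $\int h_{100}^2\Omega_{gw}\,d\ln\nu$ is below $10^{-10}$, against a nucleosynthesis limit of order $10^{-6}$.

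For LISA we use the idealized noise model of \cite{SC}, in which ${\rm SNR}^2=t_{obs}\int d\nu\,\Omega_{gw}^2/\Sigma_\Omega^2$ and
\be
\Sigma_\Omega=\frac{4\pi^2\nu^3}{3H_0^2}\,\frac{20\sqrt2}{3}
\left[\frac{S_I}{(2\pi\nu)^4}+S_{II}\right]\left[1+\Big(\frac{\nu}{25.4\,{\rm mHz}}\Big)^2\right].
\ee
Here $S_I=5.76\times10^{-48}[1+(0.4\,{\rm mHz}/\nu)^2]\,{\rm s^{-4}Hz^{-1}}$ and $S_{II}=3.6\times10^{-41}{\rm Hz}^{-1}$. At 1, 2, 3 and 4 mHz, $10^{11}h_{100}^2\Sigma_\Omega$ is below 5.2, 2.7, 2.7 and 4.0. The function $\Sigma_\Omega$ is convex, so the integral of $\Sigma_\Omega^{-2}$ over an interval is at least its length divided by the product of the two end values of $\Sigma_\Omega$. For $t_{obs}=4$ years, these three intervals alone give
\be
{\rm SNR}\ge1.9\times10^{13}\,h_{100}^2\Omega_{gw}(10^{-3}{\rm Hz}),\label{snr}
\ee
which exceeds 14 for (\ref{best}). This assumes known instrumental noise and ignores astrophysical foregrounds, which a real search would have to subtract.

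The model is an effective description, and we have not derived $\gamma(n)$ from microphysics. Baryons and dark matter are assumed to be produced adiabatically, at melting or later. The spectra are those of linear theory. We have not computed higher correlation functions, nor the fate of rare regions of large strain. The medium must also keep its reference state through stage 2, in spite of the nonlinear evolution of short sound waves, and this probably requires a small rigidity $\gamma_0>0$ there. By (\ref{h}), the effect is to multiply $P_0$ by about $(k/k_e)^{8\gamma_0}$. For $\gamma_0=10^{-3}$ this lowers (\ref{main}) by 20\% and only strengthens (\ref{r}).

In conclusion, Einstein gravity, the dominant energy condition, causal sound speeds and a standard radiation era do not suffice to make the CMB limit on $r$ a limit on direct detection. One must also assume that long tensor modes stay frozen after inflation. If the inflating medium keeps a memory of its shape, the vacuum background at $10^{-3}$Hz can be almost four orders of magnitude above the usual limit. It would be recognized by its plateau, of slope $n_T\simeq(1-n_s)/3$, and by the modulated linear rise (\ref{mid}) at lower frequencies.

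\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$10^3H_e/M$ & $10^7P_0$ & $10^{13}h_{100}^2\Omega_{gw}$ & $10^4r$ (max.) & $\langle\tr e^2\rangle$ & SNR (min.)\\
\hline
0.5 & 0.34 & 0.49 & 0.12 & 0.001 & 0.9\\
1.0 & 1.36 & 1.9 & 0.46 & 0.005 & 3.6\\
1.5 & 3.0 & 4.4 & 1.1 & 0.011 & 8\\
2.0 & 5.4 & 7.8 & 1.9 & 0.020 & 14\\
\hline
\end{tabular}
\end{center}
\caption{Models with $\epsilon=0.016$, $\gamma=1/8$, $a_2/a_1=10^6$ and melting at 10 MeV. $P_0$ and $\Omega_{gw}$ are given at $10^{-3}$Hz, and the strain variance is its maximum during inflation. The bounds on $r$ and on the SNR are (\ref{r}) and (\ref{snr}). In the same units as the third column, the maximum found in \cite{Pol99} is about $0.01$, and present CMB data limit such models to about $0.001$.}
\end{table}

\end{document}
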